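\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fJ}{\mathfrak J}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ind}{ind}

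\title[A short proof of the colon formula]{A short proof of the colon formula for logarithmic $A$-hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$A$-hypergeometric systems; Gamma series; indicial ideals.}
\subjclass[2020]{Primary: 33C70}

\begin{document}

\begin{abstract}
Okuyama and Saito proved that the logarithmic coefficients of $A$-hypergeometric series at a fake exponent form the inverse system of an explicit colon ideal, that ambient perturbation produces all of them, and that the colon ideal computes the local indicial ideal.
We give a short, self-contained proof of these results.

Each term of a solution is obtained from the corresponding term of a Gamma series by applying a differential operator in the exponent.
The toric equations show that one operator serves for all the terms.
This gives the perturbation theorem and the colon formula together.
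The statement on the indicial ideal then follows from Macaulay duality, without canonical series or regular holonomicity.
The matrix need not be homogeneous, and the negative support family need not be ordered.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the theorem of Okuyama and Saito \cite{OS3} that describes which polynomials in $\log x$ can accompany a given monomial in an $A$-hypergeometric series.
We derive it from one observation: the entire series is obtained from a single Gamma series by differentiating in the exponent.

We first fix notation.
Let $A\in\Z^{d\times n}$ have rank $d$, let $L=\Ker_\Z(A)$, and let $\beta\in\C^d$.
Write $D=\C\langle x,\partial\rangle$ for the $n$-th Weyl algebra, $\theta_j=x_j\partial_j$, and $u_+,u_-\in\N^n$ for the positive and negative parts of $u\in\Z^n$.
The left ideal $H=H_A(\beta)\subset D$ has the generators
\[
\partial^{u_+}-\partial^{u_-}\quad(u\in L),\qquad (A\theta-\beta)_i\quad(1\le i\le d).
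\]

Gamma series solutions of $H$ go back to Gel'fand, Zelevinsky, and Kapranov \cite{GZK}, and the theory of exponents and canonical series is developed in \cite{SST}.
Saito \cite{Sai} and Okuyama and Saito \cite{OS2} obtained logarithmic solutions by perturbing an exponent $v$ along $\Ker_\C(A)$, which is called intrinsic perturbation.
Ambient perturbation, introduced in \cite{OS3}, allows every direction of $\C^n$.
Nakano \cite{Nak1,Nak2} showed that it can give strictly more solutions and measured the difference.

Let $C_{v,N}$ be the space of coefficients of $x^v$ in the solutions whose negative supports lie in a family $N$.
The main result of \cite{OS3} is the formula
\[
C_{v,N}=(Q_N:m_N)^\perp,\qquad \Ann(C_{v,N})=Q_N:m_N,
\]
with $Q_N$ and $m_N$ as in \eqref{eq:ideals}, together with two companion statements.
Ambient perturbation realizes all of $C_{v,N}$, and for the family determined by a generic weight, $Q_N:m_N$ is the component of the indicial ideal at $v$, shifted to the origin.
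These are Theorems~4.7, 5.5, and~4.9 of \cite{OS3}.
We prove them in Theorems~\ref{thm:param}, \ref{thm:colon}, and~\ref{thm:indicial}.
The comparison criterion \cite[Proposition~6.2]{OS3} follows as Proposition~\ref{prop:comparison}.

The proof in \cite{OS3} normalizes the coefficients by means of a cocycle identity for transition operators.
It encodes the resulting equations in a graded free module, dualizes, and eliminates all components but one by a syzygy computation.
The ambient series is then treated by a second computation and a second duality, and the two answers are compared.
The indicial statement uses the theory of canonical series, which rests on regular holonomicity.
The later treatments known to us keep the same normalization: Okuyama \cite{Oku} extends it to inhomogeneous $A$, and Nakano \cite{Nak2} notes that it does not require an ordered family.

We reverse the order and parametrize the solutions first.
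We write each term of a series as $T_u(q_u)$, where $q_u$ is a polynomial and the surjective maps $T_u$ satisfy $\partial_jT_u=T_{u-e_j}$.
The toric equations then say that the $q_u$ agree on every monomial that matters, so they can be replaced by one polynomial $q$.
The remaining equations say that $Q_N$ annihilates $q$, and the colon formula is read off from the term $u=0$.
No cocycle identity, module presentation, elimination, or star-operation is needed.
For the indicial ideal, the injectivity of the module of polynomials takes the place of canonical series.

Several ingredients are borrowed.
The ideals and the perturbed series are those of \cite{OS3}, and the factorization \eqref{eq:unit} is Lemma~5.2 there.
Gamma series with nilpotent exponents are familiar from mirror symmetry \cite{HLY,BH}.
Logarithmic monomials on which differentiation acts as a shift occur in the work of Loeb and Rota \cite{LR}, and Adolphson and Sperber \cite{AS} use such families to solve the toric equations.
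The merging of the $q_u$ is the dual form of the fact that syzygies of monomials are generated in pairs; compare \cite[Lemma~4.5]{OS3} and the proof of \cite[Theorem~3.7]{Nak1}.
Treating solutions as homomorphisms into an injective module is an idea of Malgrange \cite{Mal}.
None of these works is needed to follow the proofs.

Section~\ref{sec:duality} contains the one duality lemma we use, and Section~\ref{sec:supports} introduces the maps $T_u$.
The main argument is in Section~\ref{sec:main}.
Sections~\ref{sec:indicial} and~\ref{sec:comparison} treat the indicial ideal and intrinsic perturbation, and Section~\ref{sec:example} gives an example.

\section{Duality}
\label{sec:duality}

Put $S=\C[t_1,\dots,t_n]$, $\fn=\langle t_1,\dots,t_n\rangle$, and $E=\C[y_1,\dots,y_n]$.
The ring $\C[[t]]$ acts on $E$ by $f\bullet q=f(\partial_y)q$.
Units act bijectively and monomials act surjectively.
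For $\sigma\subset\{1,\dots,n\}$ write $t^\sigma=\prod_{j\in\sigma}t_j$, and similarly $y^\sigma$.
Then
\begin{equation}
\label{eq:kill}
t^\sigma\bullet q=0\iff\text{no monomial of $q$ is divisible by $y^\sigma$}.
\end{equation}

The pairing $(f,q)=(f\bullet q)(0)$ identifies $E$ with the space of linear forms on $S$ that vanish on a power of $\fn$.
For an ideal $\fa\subset S$, put
\[
\fa^\perp=\{q\in E\mid\fa\bullet q=0\}.
\]
Since $(gf,q)=(g,f\bullet q)$, this is also the orthogonal complement of $\fa$.
All annihilators are taken in $S$.
The next lemma is classical Macaulay duality; see \cite{Nor}.
We include a proof from textbook facts \cite[Chapter~5 and Appendix~3]{Eis}.

\begin{lemma}
\label{lem:duality}
Let $\fa\subset S$ be an ideal.
\begin{enumerate}
\item $\Ann(\fa^\perp)=\fa S_\fn\cap S$, and this equals $\fa$ when $\fa$ is homogeneous.
\item For any $S$-module $W$ and any $\xi\in W$,
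\[
\{h(\xi)\mid h\in\Hom_S(W,E)\}=(\Ann\xi)^\perp.
\]
\item $m\bullet\fa^\perp=(\fa:m)^\perp$ for every $m\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $\fa^\perp$ is the union of the duals of the spaces $S/(\fa+\fn^k)$, so its annihilator is $\bigcap_k(\fa+\fn^k)$.
This is $\fa S_\fn\cap S$ by Krull's intersection theorem, and it is $\fa$ if $\fa$ is homogeneous.

(2) The right side is the set of values at $\xi$ of the homomorphisms $S\xi\to E$, so it suffices to show that $E$ is injective.
We apply Baer's criterion to a homomorphism $h:\fa\to E$.
As $\fa$ is finitely generated, $h$ kills $\fn^k\fa$ for some $k$.
By the Artin--Rees lemma it kills $\fa\cap\fn^l$ for some $l$.
Hence $f\mapsto h(f)(0)$ extends to a linear form on $S$ vanishing on $\fn^l$, say $(\,\cdot\,,q)$.
For $f\in\fa$ and $g\in S$ we get $(g,h(f))=h(gf)(0)=(g,f\bullet q)$.
Thus $h(f)=f\bullet q$, and $h$ extends to $S$.

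(3) Apply (2) to the class of $m$ in $S/\fa$.
\end{proof}

\section{Negative support families and perturbed monomials}
\label{sec:supports}

From now on we fix $v\in\C^n$ with $Av=\beta$.

\subsection{Series and negative supports}

For $u\in\Z^n$ put $\cF_u=x^{v+u}\C[\log x]$, and let $\cF=\prod_u\cF_u$ be the $D$-module of formal series
\[
\phi=\sum_u\phi_u,\qquad\phi_u=x^{v+u}r_u(\log x),\quad r_u\in E.
\]
The operator $\theta_j$ acts on $r_u$ as $v_j+u_j+t_j$.
Comparing terms, we see that $H\phi=0$ if and only if
\begin{align}
(A\theta-\beta)_i\,\phi_u&=0&&(u\in\Z^n,\ 1\le i\le d),\label{eq:euler}\\
\partial^{(u-u')_+}\phi_u&=\partial^{(u'-u)_+}\phi_{u'}&&(u-u'\in L).\label{eq:toric}
\end{align}

The negative support of $v+u$ is $I_u=\{j\mid v_j+u_j\in\Z_{<0}\}$.
Put $\NS=\{I_u\mid u\in L\}$, and let $N$ be any subset of $\NS$ containing $I_0$.
Write
\[
L_N=\{u\in L\mid I_u\in N\},\qquad K=\bigcap_{I\in N}I.
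\]
Let $\Sol_N$ be the space of solutions of the form $\sum_{u\in L_N}\phi_u$, and let $C_{v,N}\subset E$ be the space of their coefficients $r_0$.
Following \cite{OS3}, define in $S$
\begin{equation}
\label{eq:ideals}
\begin{gathered}
m_N=t^{I_0\setminus K},\qquad M_N=\langle t^{I\setminus K}\mid I\in N\rangle,\\
P_N=\langle t^{(I\cup J)\setminus K}\mid I\in N,\ J\in\NS\setminus N\rangle,\\
Q_N=\langle At\rangle M_N+P_N.
\end{gathered}
\end{equation}
Some statements of \cite{OS3} use the extensions of these homogeneous ideals to the power series ring.
This makes no difference: extension does not change $\fa^\perp$, and equalities and colons of homogeneous ideals can be checked degree by degree.

\subsection{Weights and fake exponents}

Let $w\in\R^n$ be generic.
We use this to mean that $\ini_w(I_A)$ is a monomial ideal, where $I_A\subset\C[\partial]$ is the toric ideal, and that $\ini_{(-w,w)}(H)$ is homogeneous for the $\Z^n$-grading $\deg x_j=e_j=-\deg\partial_j$.
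A series is \emph{in direction $w$} if $\phi_u=0$ whenever $w\cdot u<0$.
Put
\[
\cN_v=\NS\setminus\{I_u\mid u\in L,\ w\cdot u<0\}.
\]
If $N\subset\cN_v$, then every element of $\Sol_N$ is in direction $w$.

Write $[z]_a=\prod_jz_j(z_j-1)\cdots(z_j-a_j+1)$.
The vector $v$ is a \emph{fake exponent} if $[v]_a=0$ for all $\partial^a\in\ini_w(I_A)$.
In that case $I_0\in\cN_v$.
Indeed, if $u\in L$ and $w\cdot u<0$, then $[v]_{u_-}=0$, so some $j$ lies in $I_u\setminus I_0$.
The setting of \cite{OS3} is the special case where $A$ is homogeneous, $v$ is a fake exponent, and $N$ is either $\cN_v$ or an ordered subfamily of it containing $I_0$.

\begin{remark}
In that setting, a solution on $v+L$ in direction $w$ also satisfies the usual cone condition on its support.
Let $\partial^{\gamma_+}-\partial^{\gamma_-}$ $(\gamma\in G)$ be the reduced Gr\"obner basis of $I_A$, with $w\cdot\gamma>0$.
If $\phi_u\ne0$ and $v+u$ is not a fake exponent, then $[v+u]_{\gamma_+}\neq0$ for some $\gamma\in G$.
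Then $\partial^{\gamma_+}$ is injective on $\cF_u$, and $\phi_{u-\gamma}\ne0$ by \eqref{eq:toric}.
The weights are nonnegative, so this descent stops.
Hence every exponent of $\phi$ lies in $v'+\N G$ for one of the finitely many fake exponents $v'$ \cite[\S3.2]{SST}, with $v'$ occurring in $\phi$.
This is not used below.
\end{remark}

\subsection{Perturbed monomials}

For $u\in\Z^n$ with $K\subset I_u$, define
\[
g_u(t)=m_N\prod_{j=1}^n\frac{\Gamma(v_j+t_j+1)}{\Gamma(v_j+u_j+t_j+1)}
=m_N\,\frac{[v+t]_{u_-}}{[v+t+u]_{u_+}}.
\]
The entire function $1/\Gamma(z+1)$ has simple zeros at the negative integers and no others.
Therefore
\begin{equation}
\label{eq:unit}
g_u=\varepsilon_u\,t^{I_u\setminus K}\qquad\text{with }\varepsilon_u\in\C[[t]]^\times.
\end{equation}
Define $T_u:E\to\cF_u$ by
\[
T_u(q)=x^{v+u}(g_u\bullet q)(\log x)=q(\partial_t)\bigl(g_u(t)\,x^{v+u+t}\bigr)\big|_{t=0}.
\]
The two expressions agree because $q(\partial_t)(t^ae^{t\cdot y})|_{t=0}=\partial_y^aq(y)$.

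\begin{lemma}
\label{lem:T}
Let $u\in\Z^n$ satisfy $K\subset I_u$.
\begin{enumerate}
\item $T_u$ is surjective, and $T_u(q)=0$ if and only if $t^{I_u\setminus K}\bullet q=0$.
\item $\theta_jT_u(q)=T_u((v_j+u_j+t_j)\bullet q)$ and $\partial_jT_u(q)=T_{u-e_j}(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:unit}.
The first formula of (2) is the action of $\theta_j$ on $\cF_u$.
For the second, note that $K\subset I_u\subset I_{u-e_j}$, and that $\Gamma(z+1)=z\Gamma(z)$ gives $(v_j+u_j+t_j)g_u=g_{u-e_j}$.
Now divide the first formula by $x_j$.
\end{proof}

\section{Ambient perturbation and the coefficient space}
\label{sec:main}

\subsection{All solutions from one series}

The ambient perturbation series of \cite{OS3} is $F_N(x,t)=\sum_{u\in L_N}g_u(t)\,x^{v+u+t}$.
For $q\in E$ put
\[
T(q)=q(\partial_t)F_N(x,t)\big|_{t=0}=\sum_{u\in L_N}T_u(q).
\]

\begin{theorem}
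\label{thm:param}
The series $T(q)$ is annihilated by $H$ if and only if $q\in Q_N^\perp$, and every element of $\Sol_N$ has this form.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:T}(1), any series supported on $L_N$ can be written as $\phi=\sum_{u\in L_N}T_u(q_u)$ with $q_u\in E$.
Put $q_u=0$ for $u\in L\setminus L_N$.
We claim that, however the $q_u$ are chosen, $H\phi=0$ is equivalent to
\begin{align}
(At)_i\,t^{I_u\setminus K}\bullet q_u&=0&&(u\in L_N,\ 1\le i\le d),\label{eq:a}\\
t^{(I_u\cup I_{u'})\setminus K}\bullet(q_u-q_{u'})&=0&&(u\in L_N,\ u'\in L).\label{eq:b}
\end{align}
Since $A(v+u)=\beta$, Lemma~\ref{lem:T} turns \eqref{eq:euler} into \eqref{eq:a}.
Equation \eqref{eq:toric} is trivial unless one of its two indices, say $u$, lies in $L_N$.
Let $z$ be the componentwise minimum of $u$ and $u'$, so that
\[
z=u-(u-u')_+=u'-(u'-u)_+,\qquad I_z=I_u\cup I_{u'}.
\]
By Lemma~\ref{lem:T}(2), equation \eqref{eq:toric} reads $T_z(q_u)=T_z(q_{u'})$, and by Lemma~\ref{lem:T}(1) this is \eqref{eq:b}.
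The claim follows.

If $q_u=q$ for all $u\in L_N$, then \eqref{eq:a} says that $\langle At\rangle M_N$ kills $q$, and \eqref{eq:b} says that $P_N$ kills $q$.
This proves the first assertion.

Now let $\phi\in\Sol_N$.
Say that $u\in L_N$ \emph{sees} a monomial $y^a$ if $y^{I_u\setminus K}$ divides it.
By \eqref{eq:b} and \eqref{eq:kill}, the coefficient of $y^a$ in $q_u$ is the same for all $u$ that see $y^a$.
Call it $c_a$, and put $c_a=0$ if no $u$ sees $y^a$.
All the $c_a$ can be read from finitely many $q_u$, one for each member of $N$, so $q=\sum_ac_ay^a$ is a polynomial.
For $u\in L_N$, no monomial of $q-q_u$ is seen by $u$.
Hence $T_u(q)=T_u(q_u)$ by \eqref{eq:kill} and Lemma~\ref{lem:T}(1), and $\phi=T(q)$.
\end{proof}

\subsection{The colon formula}

\begin{theorem}
\label{thm:colon}
The coefficients of $x^v$ in the solutions $T(q)$, $q\in Q_N^\perp$, make up all of $C_{v,N}$, and
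\[
C_{v,N}=(Q_N:m_N)^\perp,\qquad\Ann(C_{v,N})=Q_N:m_N.
\]
\end{theorem}

\begin{proof}
Since $g_0=m_N$, the coefficient of $x^v$ in $T(q)$ is $m_N\bullet q$.
Theorem~\ref{thm:param} gives $C_{v,N}=m_N\bullet Q_N^\perp$.
Now apply parts (3) and (1) of Lemma~\ref{lem:duality}, noting that $Q_N:m_N$ is homogeneous.
\end{proof}

\begin{remark}
The normalized coefficient of \cite[\S4.2]{OS3} is $\varepsilon_u^{-1}\bullet r_u=t^{I_u\setminus K}\bullet q_u$.
In these unknowns, \eqref{eq:a} and \eqref{eq:b} are the finite system of \cite[Proposition~4.3]{OS3}.
For the solution $T(q)$ the normalized coefficient is $t^{I_u\setminus K}\bullet q$, which explains why it depends only on $I_u$.
\end{remark}

\section{The indicial ideal}
\label{sec:indicial}

For generic $w$, the indicial ideal is defined in \cite[\S2.3]{SST} by
\[
\ind_w(H)=\bigl(\C(x)\langle\partial\rangle\cdot\ini_{(-w,w)}(H)\bigr)\cap\C[\theta].
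\]
We identify $\C[\theta]$ with $S$ by $t_j=\theta_j-v_j$.
The component of $\ind_w(H)$ at $v$, shifted to the origin, is then
\[
\fJ_v=\ind_w(H)S_\fn\cap S.
\]
Consider the free left $S$-modules
\[
D'=D[x_1^{-1},\dots,x_n^{-1}]=\bigoplus_{u\in\Z^n}Sx^u,\qquad D'_+=\bigoplus_{w\cdot u>0}Sx^u.
\]

\begin{lemma}
\label{lem:lift}
The space $\ind_w(H)^\perp$ consists of the coefficients $r_0$ of the solutions $\phi\in\cF$ in direction $w$.
\end{lemma}

\begin{proof}
Let $f\in S$.
Clearing denominators and using the $\Z^n$-grading, we see that $f\in\ind_w(H)$ if and only if $x^af\in\ini_{(-w,w)}(H)$ for some $a\in\N^n$.
The elements of $Sx^u$ have $(-w,w)$-weight $-w\cdot u$, so the latter condition means $x^af\in H+x^aD'_+$.
Since $D'H=\bigcup_ax^{-a}H$, it follows that $\ind_w(H)$ is the annihilator of the class of $1$ in the $S$-module
\[
W=D'/(D'H+D'_+).
\]

For $\phi\in\cF$ and $\ell\in D'$, let $h_\phi(\ell)\in E$ be the coefficient of $x^v$ in $\ell\phi$.
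The map $h_\phi$ is $S$-linear and sends the basis element $x^{-u}$ to $r_u$.
Hence $\phi\mapsto h_\phi$ is a bijection $\cF\to\Hom_S(D',E)$.
The map $h_\phi$ kills $D'H$ exactly when $H\phi=0$, and it kills $D'_+$ exactly when $\phi$ is in direction $w$.
As $h_\phi(1)=r_0$, the assertion is Lemma~\ref{lem:duality}(2) for the class of $1$ in $W$.
\end{proof}

\begin{theorem}
\label{thm:indicial}
Let $w$ be generic, let $v$ be a fake exponent, and let $N=\cN_v$.
Then
\[
C_{v,N}=\fJ_v^\perp,\qquad\fJ_v=\Ann(C_{v,N})=Q_N:m_N.
\]
\end{theorem}

\begin{proof}
Let $\phi\in\cF$ be a solution in direction $w$.
By \eqref{eq:euler} and \eqref{eq:toric}, deleting its terms with $u\notin L$ leaves a solution with the same $r_0$.
Apply Theorem~\ref{thm:param} to this solution, with the family $\NS$.
By Lemma~\ref{lem:T}(1), whether $\phi_u$ vanishes depends only on $I_u$, for $u\in L$.
Thus $\phi_u=0$ if $I_u\notin\cN_v$, and the solution lies in $\Sol_N$.
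Conversely, every element of $\Sol_N$ is in direction $w$.

Lemma~\ref{lem:lift} therefore gives $C_{v,N}=\ind_w(H)^\perp$.
By Lemma~\ref{lem:duality}(1) we obtain $\Ann(C_{v,N})=\fJ_v$, and Theorem~\ref{thm:colon} gives the other equalities.
\end{proof}

\section{Comparison with intrinsic perturbation}
\label{sec:comparison}

Let the columns of $B$ be a basis of $\Ker_\C(A)$, and let $s=(s_1,\dots,s_{n-d})$.
The substitution $t=Bs$ defines a surjection $\Phi:S\to\C[s]$ with kernel $U=\langle At\rangle$.
Intrinsic perturbation forms the series
\[
p(\partial_s)F_N(x,Bs)\big|_{s=0},\qquad p\in\Phi(P_N)^\perp,
\]
where $\perp$ is defined as in Section~\ref{sec:duality}, in $n-d$ variables.
Let $V_N^{\mathrm{int}}$ be the space of their coefficients at $x^v$.

\begin{proposition}
\label{prop:comparison}
These series lie in $\Sol_N$, so $V_N^{\mathrm{int}}\subset C_{v,N}$.
Equality holds if and only if
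\[
\Phi(Q_N:m_N)=\Phi(P_N):\Phi(m_N).
\]
\end{proposition}

\begin{proof}
By the chain rule, the series attached to $p$ is $T(q)$ with $q(y)=p(yB)$, and $f\bullet q=(\Phi(f)\bullet p)(yB)$ for $f\in S$.
The polynomials in $yB$ are those invariant under translation by the row space of $A$, that is, the elements of $U^\perp$.
So $q$ runs through $(U+P_N)^\perp$, which is contained in $Q_N^\perp$.
Theorem~\ref{thm:param} gives the first assertion, and Lemma~\ref{lem:duality}(3) gives
\[
V_N^{\mathrm{int}}=\bigl((U+P_N):m_N\bigr)^\perp.
\]
By Lemma~\ref{lem:duality}(1), this equals $C_{v,N}$ exactly when $Q_N:m_N=(U+P_N):m_N$.
Both ideals contain $U=\Ker\Phi$, because $m_N\in M_N$, and the second is $\Phi^{-1}(\Phi(P_N):\Phi(m_N))$.
They are therefore equal exactly when their images under $\Phi$ are equal, which is the stated condition.
\end{proof}

\section{An example}
\label{sec:example}

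\begin{example}
Take
\[
A=\begin{pmatrix}1&1&1\\0&1&2\end{pmatrix},\qquad\beta=0,\qquad v=0,\qquad w=(1,0,0).
\]
For $u=k(1,-2,1)$, the set $I_u$ is $\{1,3\}$, $\emptyset$, or $\{2\}$ according as $k<0$, $k=0$, or $k>0$.
With $N=\cN_v=\{\emptyset,\{2\}\}$ we have $m_N=1$ and $Q_N=\langle At\rangle+\langle t_1t_3\rangle$.
Thus $Q_N^\perp$ has the basis $1$ and $q=y_1-2y_2+y_3$.
For $k>0$,
\[
g_u\equiv-\frac{(2k-1)!}{(k!)^2}\,t_2\pmod{\fn^2\C[[t]]}.
\]
Put $z=x_1x_3/x_2^2$.
By Theorem~\ref{thm:param}, the space $\Sol_N$ has the basis
\[
T(1)=1,\qquad T(q)=\log z+\sum_{k\ge1}\binom{2k}{k}\frac{z^k}{k}.
\]
The second series is the logarithm of the ratio of the two roots of $x_1+x_2X+x_3X^2$.
\end{example}

\end{document}
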